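\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\rank}{rank}
\newcommand{\F}{\mathcal{F}}
\newcommand{\qbinom}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\begin{document}

\title{A short proof of rank resilience for higher inclusion matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $0\le s<r\le n$, and consider the inclusion matrix of $r$-subsets vs.\ $s$-subsets of an $n$-set, or of $r$-subspaces vs.\ $s$-subspaces of $\mathbb{F}_q^n$. We show that deleting at most $n-r-s$ rows does not change its rank over any field. This contains both resilience theorems of Plaza and Xiang. One short argument treats sets and subspaces together, in every characteristic. It needs no rank formula, no special basis, no representation theory and no induction.
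\end{abstract}

\maketitle

\section{Introduction}

Fix integers $0\le s\le r\le n$ and write $[n]=\{1,\ldots,n\}$. The \emph{higher inclusion matrix} $W_{r,s}$ has a row for each $r$-subset $R$ of $[n]$ and a column for each $s$-subset $S$. Its $(R,S)$-entry is $1$ if $S\subseteq R$ and $0$ otherwise. For a family $\F$ of $r$-subsets, $W_{r,s}^{\F}$ is the submatrix formed by the rows in $\F$, and $\F^c$ is the family of $r$-subsets whose rows have been deleted.

Gottlieb \cite{Gottlieb} showed that $W_{r,s}$ has full rank over $\mathbb{Q}$, and Wilson \cite{Wilson} computed its rank over every field. In his work on the Kruskal--Katona theorem, Keevash found that the rational rank is \emph{resilient}: it survives the deletion of any small set of rows.

\begin{theorem}[Keevash \cite{Keevash}]
If $n\ge 2r+s$, $r<n/2$ and $|\F^c|<\binom{r}{s}^{-1}\binom{n}{r-s}$, then $\rank_{\mathbb{Q}}(W_{r,s}^{\F})=\binom{n}{s}$.
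\end{theorem}

For $n$ large in terms of $r$ and $s$, Grosu, Person and Szab\'o \cite{GPS} relaxed the hypothesis to the optimal one, $|\F^c|<\binom{n-s}{r-s}$. Plaza and Xiang then established resilience over arbitrary fields.

\begin{theorem}[Plaza and Xiang {\cite[Theorem 4]{PX}}]\label{thm:sets}
Let $0\le s<r\le n/2$ and let $K$ be a field. Every family $\F$ of $r$-subsets of $[n]$ with $|\F^c|\le\frac{n-1}{r}$ satisfies $\rank_K(W_{r,s}^{\F})=\rank_K(W_{r,s})$.
\end{theorem}

Their second theorem concerns the $q$-analogue of these matrices.

\begin{definition}
Let $q$ be a power of a prime $p$. Replacing subsets of $[n]$ by subspaces of $\mathbb{F}_q^n$, and cardinality by dimension, defines the matrices $W_{r,s}(q)$ and $W_{r,s}^{\F}(q)$ and the family $\F^c$.
\end{definition}

The rank of $W_{r,s}(q)$ was determined by Kantor \cite{Kantor} over $\mathbb{Q}$, and by Frumkin and Yakir \cite{FY} in every characteristic other than $p$.

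\begin{theorem}[Plaza and Xiang {\cite[Theorem 6]{PX}}]\label{thm:spaces}
Let $0\le s<r\le n/2$ and let $K$ be a field with $\operatorname{char}(K)\ne p$. Every family $\F$ of $r$-subspaces of $\mathbb{F}_q^n$ with $|\F^c|\le\frac{n}{r}-1$ satisfies $\rank_K(W_{r,s}^{\F}(q))=\rank_K(W_{r,s}(q))$.
\end{theorem}

In \cite{PX}, Theorem~\ref{thm:sets} is derived from Bier's bases. Theorem~\ref{thm:spaces} is derived from the Frumkin--Yakir formula, James's Submodule Theorem and the standard bases of Specht modules of $GL(n,q)$. We obtain both from the following statement, which allows more deletions and puts no condition on the characteristic.

\begin{theorem}\label{thm:main}
Let $0\le s<r\le n$, let $K$ be any field, and let $W$ be either $W_{r,s}$ or $W_{r,s}(q)$. If $|\F^c|\le n-r-s$, then $\rank_K(W^{\F})=\rank_K(W)$.
\end{theorem}

The proof never computes a rank. We enclose a deleted row $R$ in a subset or subspace $U$ that contains no other deleted row. Inside $U$ there are more rows than columns, so some row is a combination of the others. By symmetry, $R$ is such a row.

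Both steps have precedents. In the set case, Grosu, Person and Szab\'o \cite[Section 3]{GPS} also isolate an $r$-set by discarding one point from each unwanted $r$-set; they then apply Gottlieb's theorem, which restricts them to characteristic zero. Our symmetry step is the simplest instance of the uncertainty principle for transitive group actions (see \cite{CFL}). The linear relations it produces are null designs, or trades. These have been constructed explicitly for sets \cite{GJ} and for subspaces \cite{Cho,Krotov}, but their existence is all we need.

There is also a later route to the set case. Amireddy, Behera, Paraashar, Srinivasan and Sudan \cite{ABPSS} (see also \cite[Lemma 1.2]{ABSS}) proved by induction that, for $s\le r\le n-s$, a polynomial of degree at most $s$ that does not vanish identically on the $(0,1)$-vectors of weight $r$ is nonzero on at least $\binom{n-2s}{r-s}$ of them. Applied to the column space of $W_{r,s}$, this implies the set case of Theorem~\ref{thm:main}, with a better bound when $r-s\ge2$. It does not cover subspaces. Our contribution is the direct common proof in Section~2, which uses none of the results cited here.

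\section{Rank Resilience: the Set and Vector Space Cases}

\subsection{Dependent rows}

Let $V$ be $[n]$ or $\mathbb{F}_q^n$. A \emph{flat} is a subset of $V$ in the first case and a subspace in the second. The \emph{dimension} of a subset is its cardinality, and a \emph{hyperplane} is a flat of dimension $n-1$. An \emph{automorphism} of $V$ is a permutation or an invertible linear map, respectively.

We write $\qbinom{u}{k}$ for the number of $k$-flats in a $u$-flat, an ordinary or Gaussian binomial coefficient. These numbers are unchanged by $k\mapsto u-k$ and are strictly increasing for $0\le k\le u/2$. Hence
\begin{equation}\label{eq:count}
\qbinom{u}{s}<\qbinom{u}{r}\qquad\text{whenever } 0\le s<r<u-s.
\end{equation}
For an $r$-flat $X$, let $w_X$ be the row of $W$ indexed by $X$, regarded as a vector over $K$.

\begin{lemma}\label{lem:local}
Let $0\le s<r$, and let $R$ be an $r$-flat contained in a flat $U$ of dimension $u>r+s$. Then $w_R$ is a linear combination of the rows $w_X$ with $X\subseteq U$ and $X\ne R$.
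\end{lemma}

\begin{proof}
The $\qbinom{u}{r}$ rows $w_X$ with $X\subseteq U$ vanish outside the $\qbinom{u}{s}$ columns indexed by the $s$-flats in $U$. By \eqref{eq:count} they satisfy a linear relation
\[
\sum_{X\subseteq U}c_X\,w_X=0,\qquad\text{with } c_Y\ne0 \text{ for some } Y.
\]
As $Y$ and $R$ are $r$-flats in $U$, there is an automorphism $g$ of $V$ with $gU=U$ and $gY=R$. Since $S\subseteq X$ if and only if $gS\subseteq gX$, replacing each $w_X$ by $w_{gX}$ only permutes the columns. Therefore $\sum_{X\subseteq U}c_X\,w_{gX}=0$. In this relation $w_R$ has the nonzero coefficient $c_Y$, so we can solve for it.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:sets}, \ref{thm:spaces} and \ref{thm:main}}

\begin{proof}[\bf Proof of Theorem \ref{thm:main}]
Fix $R\in\F^c$. For each other member $T$ of $\F^c$, choose a hyperplane that contains $R$ but not $T$. (Pick $x\in T\setminus R$. For sets take $[n]\setminus\{x\}$; for subspaces take the kernel of a linear functional that vanishes on $R$ but not at $x$.) Let $U$ be the intersection of these hyperplanes, with $U=V$ if there are none. Then
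\[
\dim U\ge n-(|\F^c|-1)>r+s,
\]
and $R$ is the only member of $\F^c$ contained in $U$. By Lemma~\ref{lem:local}, $w_R$ is a linear combination of rows indexed by $\F$. This holds for every $R\in\F^c$, so $W^{\F}$ and $W$ have the same row space.
\end{proof}

\begin{proof}[\bf Proof of Theorems \ref{thm:sets} and \ref{thm:spaces}]
Put $m=|\F^c|$. Either hypothesis gives $n\ge mr+1$, and $s<r\le n/2$ gives $n-r-s\ge n-2r+1\ge1$. If $m\ge2$, then moreover
\[
n-2r+1\ge(m-2)r+2\ge m.
\]
So $m\le n-r-s$ in all cases, and Theorem~\ref{thm:main} applies.
\end{proof}

\section{Concluding Remarks}

The bound in Theorem~\ref{thm:main} is attained for $W_{2,1}$ with $n=4$. Deleting two disjoint pairs leaves the incidence matrix of a $4$-cycle, and the rational rank falls from $4$ to $3$; this matrix already appears in \cite{Keevash}.

For large $n$, a standard averaging argument allows many more deletions (compare \cite{CFL} and \cite[Lemma 4.3]{HKT}). Let $\mathcal{B}$ index a basis of the row space of $W$, so that $|\mathcal{B}|\le\qbinom{n}{s}$. For every automorphism $g$, the family $g\mathcal{B}$ also indexes a basis, and the average of $|g\mathcal{B}\cap\F^c|$ over all $g$ is $|\mathcal{B}|\,|\F^c|/\qbinom{n}{r}$. So some basis avoids $\F^c$, and the rank is preserved, whenever
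\[
|\F^c|<\qbinom{n}{r}\Big/\qbinom{n}{s}=\qbinom{n-s}{r-s}\Big/\qbinom{r}{s}.
\]
For subspaces with $s<r\le n/2$, this ratio is at least $(q^{n-r+1}-1)/(q^r-1)>n-2r+1$, which gives a second proof of Theorem~\ref{thm:spaces}. The same bound does not yield Theorem~\ref{thm:sets}: for sets with $n=2r+1$ and $s=r-1\ge1$, it permits one deletion where two are required.

Plaza and Xiang asked whether the hypothesis $|\F^c|<\qbinom{n-s}{r-s}$ suffices in their two theorems. For sets, the $4$-cycle shows that some further restriction on $n$ is needed. For subspaces in characteristic $p$, the case excluded from Theorem~\ref{thm:spaces}, this hypothesis does suffice, by projective duality and the minimum weight theorem of Bagchi and Inamdar \cite{BI}. We do not settle the two questions here.

\begin{thebibliography}{99}

\bibitem{ABPSS}
P. Amireddy, A. R. Behera, M. Paraashar, S. Srinivasan and M. Sudan,
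Low degree local correction over the Boolean cube,
\emph{Proc. ACM--SIAM Symposium on Discrete Algorithms (SODA)}, 2025.

\bibitem{ABSS}
P. Amireddy, A. R. Behera, S. Srinivasan and M. Sudan,
A near-optimal polynomial distance lemma over Boolean slices,
arXiv:2507.03193.

\bibitem{BI}
B. Bagchi and S. P. Inamdar,
Projective geometric codes,
\emph{J. Combin. Theory} (A) {\bf 99} (2002), 128--142.

\bibitem{CFL}
B. Chen, Y. Fan and G. Luo,
Sharp uncertainty principle for transitive $G$-sets over arbitrary fields and finite groups,
arXiv:2211.11204.

\bibitem{Cho}
S. Cho,
Minimal null designs of subspace lattice over finite fields,
\emph{Linear Algebra Appl.} {\bf 282} (1998), 199--220.

\bibitem{FY}
A. Frumkin and A. Yakir,
Rank of inclusion matrices and modular representation theory,
\emph{Israel J. Math.} {\bf 71} (1990), 309--320.

\bibitem{Gottlieb}
D. H. Gottlieb,
A certain class of incidence matrices,
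\emph{Proc. Amer. Math. Soc.} {\bf 17} (1966), 1233--1237.

\bibitem{GJ}
J. E. Graver and W. B. Jurkat,
The module structure of integral designs,
\emph{J. Combin. Theory} (A) {\bf 15} (1973), 75--90.

\bibitem{GPS}
C. Grosu, Y. Person and T. Szab\'o,
On the rank of higher inclusion matrices,
\emph{J. London Math. Soc.} {\bf 90} (2014), 333--349.

\bibitem{HKT}
Y. Huang, A. Kupavskii and A. Tian,
Weakly intersecting--union families,
arXiv:2611.35252.

\bibitem{Kantor}
W. M. Kantor,
On incidence matrices of finite projective and affine spaces,
\emph{Math. Z.} {\bf 124} (1972), 315--318.

\bibitem{Keevash}
P. Keevash,
Shadows and intersections: stability and new proofs,
\emph{Adv. Math.} {\bf 218} (2008); arXiv:0806.2023.

\bibitem{Krotov}
D. S. Krotov,
The minimum volume of subspace trades,
arXiv:1512.02592.

\bibitem{PX}
R. Plaza and Q. Xiang,
Resilience of ranks of higher inclusion matrices,
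arXiv:1612.08124.

\bibitem{Wilson}
R. M. Wilson,
A diagonal form for the incidence matrices of $t$-subsets vs.\ $k$-subsets,
\emph{Europ. J. Combin.} {\bf 11} (1990), 609--615.

\end{thebibliography}

\end{document}
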